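\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\qrst}{q\mathrm{RS}t}

\title{$\qrst$ without interpolation:\\ A short proof that the probabilities sum to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aigner and Frieden that the local rules of the $\qrst$ correspondence form a probabilistic bijection. Every bumping probability, forward or backward, is a normalized difference of the weights of one corner in two adjacent partitions. The theorem therefore reduces to finding the total weight of the corners of a partition. These totals are determined by two linear equations, which come from deleting the first row and the first column. Both steps inspect a single factor of a hook product, and neither uses interpolation, residues, or hook walks.
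\end{abstract}

\section{Introduction}
\label{sec_intro}

The Robinson--Schensted (RS) correspondence explains bijectively why
\[
n! = \sum_{\la \vdash n} (f_\la)^2,
\]
where $f_\la$ counts the standard Young tableaux of shape $\la$. This equation is the squarefree part of the Cauchy identity for Schur functions. Its counterpart for Macdonald polynomials \cite[Ch.~VI]{Mac} is
\begin{equation}
\label{eq_Cauchy}
\frac{(1-t)^n}{(1-q)^n}\, n! = \sum_{P,Q} \psi_P(q,t)\, \vp_Q(q,t).
\end{equation}
Here $P$ and $Q$ are standard Young tableaux with $n$ cells and a common shape, and the weights $\psi_P, \vp_Q$ are rational functions recalled in \S\ref{sec_defs}.

Randomized forms of RS for the $q$-Whittaker and Hall--Littlewood cases appear in \cite{BorodinPetrov, BufetovPetrov15, OConnellPei}. Aigner and Frieden \cite{AF_abstract, AF} unified them in a two-parameter algorithm, $\qrst$, which proves \eqref{eq_Cauchy}. It is built from forward and backward probabilities for moving between the inner and outer corners of a partition. Their main theorem (Theorem~\ref{thm_main} below) says that these form a probabilistic bijection, and its difficulty lies in showing that they sum to~$1$.

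We know of two earlier proofs. The original one \cite[\S 4.5]{AF} converts the hook products defining the probabilities into formulas in auxiliary parameters, and then applies Lagrange interpolation. The other is a special case of the work of Frieden and Schreier-Aigner on dual RSK \cite{FS}. There the sums are evaluated by the interpolation formula of Chen and Louck \cite{ChenLouck}, and the conversion to hook products is needed for compatibility with the weights. A hook walk \cite[\S 6]{AF} also accounts for the initial insertion probabilities, but not for the bumping probabilities.

In this note, we dispense with both the conversion and the interpolation. We attach a hook product to each corner of a partition, and make two observations.
\begin{itemize}
\item Deleting the first row \emph{removes one factor} from the product. This gives a linear equation between two sums over corners. The first column gives another, and the two equations determine both sums (Proposition~\ref{prop_sums}).
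\item Adding or removing a cell \emph{changes one factor} of the product. This shows that each bumping probability is a normalized difference of two corner weights (Proposition~\ref{prop_diff}).
\end{itemize}
The theorem follows by subtracting one sum over corners from another.

The identities in Proposition~\ref{prop_sums} are known. The one for outer corners is the initial insertion case of the theorem, and the one for inner corners is a form of Garsia and Haiman's sum of Pieri coefficients \cite{GarsiaHaiman}. As $q = t \to 1$, they become the two recursions that Greene, Nijenhuis, and Wilf proved by hook walks \cite{GNW1, GNW2}. Identities of this type have also been proved using rational functions of the corners \cite{Bandlow, GarsiaTesler, Kerov} and by bijections \cite{CKP, Konvalinka}. Comparing hook products before and after the addition of a cell is likewise a standard device; see, e.g., \cite{FT}. What we believe to be new are the difference formulas for the $\qrst$ probabilities and the two-equation induction. Our proof assumes none of the results just mentioned.

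This note is organized as follows. In \S\ref{sec_defs}, we recall the probabilities and state the theorem. The entire proof is in \S\ref{sec_proof}. In \S\ref{sec_qrst}, we include for completeness the standard passage from the theorem to \eqref{eq_Cauchy} and to the full correspondence, and in \S\ref{sec_spec}, we interpret the difference formula at $q = t \to 1$.

\subsection*{Notation}

We work over $\mathbb{Q}(q,t)$. Young diagrams are French, and \emph{coordinates start at $0$}: the cell $(i,j)$ has $i$ cells to its left and $j$ cells below it. (In \cite{AF_abstract}, this cell lies in column $i+1$ and row $j+1$.) The conjugate of $\la$ is $\la'$. An \emph{outer corner} of $\la$ is a cell $x$ whose addition gives a partition $\la + x$, and an \emph{inner corner} is a cell $y$ whose removal gives a partition $\la - y$. We write $\U(\la)$ for the set of all $\la + x$ and $\D(\la)$ for the set of all $\la - y$, and put $\D^*(\la) = \D(\la) \cup \{\la\}$. The \emph{arm} $a_\la(c)$ and \emph{leg} $\ell_\la(c)$ count the cells of $\la$ to the right of $c$ in its row and above $c$ in its column.

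\section{Definition of the probabilities}
\label{sec_defs}

\subsection{Probabilistic bijections}

The next notion goes back to Bufetov and Petrov \cite{BufetovPetrov19}; we use the terminology of \cite{AF_abstract}.

\begin{defn}
Let $(X,\omega)$ and $(Y,\ov{\omega})$ be finite sets with weights in a field. A \emph{probabilistic bijection} between them consists of field elements $\fP(x \to y)$ and $\bP(x \leftarrow y)$ such that, for all $x \in X$ and $y \in Y$,
\[
\sum_{y' \in Y} \fP(x \to y') = 1, \qquad \sum_{x' \in X} \bP(x' \leftarrow y) = 1, \qquad \omega(x)\, \fP(x \to y) = \bP(x \leftarrow y)\, \ov{\omega}(y).
\]
\end{defn}

Summing the last equation over $x$ and $y$ shows that $X$ and $Y$ have the same total weight.

\subsection{The weights and the local rules}

For $c \in \la$, put
\[
[h_\la(c)]^\ell = 1 - q^{a_\la(c)} t^{\ell_\la(c)+1}, \qquad [h_\la(c)]^a = 1 - q^{a_\la(c)+1} t^{\ell_\la(c)}, \qquad b_\la(c) = \frac{[h_\la(c)]^\ell}{[h_\la(c)]^a}.
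\]
For $\kappa = \rho + x$, let $\mc{R}$ be the set of cells to the left of $x$ in its row, and $\mc{C}$ the set of cells below $x$ in its column. With $\gamma = (1-t)/(1-q)$, define
\begin{align*}
\psi_{\kappa/\rho} &= \prod_{c \in \mc{R}} \frac{b_\rho(c)}{b_\kappa(c)}, &
\alpha_{\kappa/\rho} &= \prod_{c \in \mc{R}} \frac{[h_\rho(c)]^\ell}{[h_\kappa(c)]^\ell} \prod_{c \in \mc{C}} \frac{[h_\rho(c)]^a}{[h_\kappa(c)]^a}, \\
\vp_{\kappa/\rho} &= \gamma \prod_{c \in \mc{C}} \frac{b_\kappa(c)}{b_\rho(c)}, &
\ov{\alpha}_{\kappa/\rho} &= \prod_{c \in \mc{R}} \frac{[h_\rho(c)]^a}{[h_\kappa(c)]^a} \prod_{c \in \mc{C}} \frac{[h_\rho(c)]^\ell}{[h_\kappa(c)]^\ell}.
\end{align*}
A standard Young tableau $T$ is a chain of partitions growing one cell at a time, and $\psi_T$ and $\vp_T$ are the products of $\psi_{\kappa/\rho}$ and of $\vp_{\kappa/\rho}$ along this chain. The sets $\D^*(\la)$ and $\U(\la)$ are weighted by $\omega_\la(\la) = 1$ and
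\begin{equation}
\label{eq_omega}
\omega_\la(\mu) = \frac{\psi_{\la/\mu}\, \vp_{\la/\mu}}{\gamma} = \frac{\alpha_{\la/\mu}}{\ov{\alpha}_{\la/\mu}}, \qquad\quad
\ov{\omega}_\la(\nu) = \frac{\psi_{\nu/\la}\, \vp_{\nu/\la}}{\gamma} = \frac{\alpha_{\nu/\la}}{\ov{\alpha}_{\nu/\la}}
\end{equation}
for $\mu \in \D(\la)$ and $\nu \in \U(\la)$. In each case, the second equality is just the definition of $b$.

\begin{defn}[{\cite[Definition 4.2]{AF_abstract}}]
\label{def_probs}
Let $\nu = \la + (i,j)$ and $\mu = \la - (k,m)$, and set
\[
u = q^{k-i} t^{j-m}, \qquad\quad \eta = \frac{(1-q)(1-t)}{(1-u)(1-qu/t)}.
\]
The \emph{initial insertion probabilities} and the \emph{bumping probabilities} are, respectively,
\begin{align*}
\fP_\la(\la \to \nu) &= t^j \alpha_{\nu/\la}, &
\bP_\la(\la \leftarrow \nu) &= t^j \ov{\alpha}_{\nu/\la}, \\
\fP_\la(\mu \to \nu) &= t^{j-m-1} \eta\, \frac{\alpha_{\nu/\la}}{\alpha_{\la/\mu}}, &
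\bP_\la(\mu \leftarrow \nu) &= t^{j-m-1} \eta\, \frac{\ov{\alpha}_{\nu/\la}}{\ov{\alpha}_{\la/\mu}}.
\end{align*}
\end{defn}

\begin{thm}[Aigner--Frieden {\cite[Theorem 4.4]{AF_abstract}}]
\label{thm_main}
Let $\la$ be a partition.
\begin{enumerate}
\item We have $\displaystyle \sum_{\nu \in \U(\la)} \fP_\la(\mu \to \nu) = 1$ for all $\mu \in \D^*(\la)$, and $\displaystyle \sum_{\mu \in \D^*(\la)} \bP_\la(\mu \leftarrow \nu) = 1$ for all $\nu \in \U(\la)$.
\item We have $\omega_\la(\mu)\, \fP_\la(\mu \to \nu) = \bP_\la(\mu \leftarrow \nu)\, \ov{\omega}_\la(\nu)$ for all $\mu \in \D^*(\la)$ and $\nu \in \U(\la)$.
\end{enumerate}
That is, $\fP_\la$ and $\bP_\la$ form a probabilistic bijection between $(\D^*(\la), \omega_\la)$ and $(\U(\la), \ov{\omega}_\la)$.
\end{thm}

\section{Proof of the theorem}
\label{sec_proof}

\subsection{Corner weights}

Give each outer corner $x$ of $\la$ the weight $A_\la(x) = \alpha_{(\la+x)/\la}$, and each inner corner $y$ the weight $B_\la(y) = 1/\ov{\alpha}_{\la/(\la-y)}$. Extend $A_\la$ and $B_\la$ by zero to all of $\mathbb{Z}^2$. With $a = a_\la(c)$ and $\ell = \ell_\la(c)$, the definitions read
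\begin{align}
\label{eq_A}
A_\la(x) &= \prod_{c \text{ left of } x} \frac{1 - q^a t^{\ell+1}}{1 - q^{a+1} t^{\ell+1}} \ \prod_{c \text{ below } x} \frac{1 - q^{a+1} t^\ell}{1 - q^{a+1} t^{\ell+1}}, \\
\label{eq_B}
B_\la(y) &= \prod_{c \text{ left of } y} \frac{1 - q^{a+1} t^\ell}{1 - q^a t^\ell} \ \prod_{c \text{ below } y} \frac{1 - q^a t^{\ell+1}}{1 - q^a t^\ell}.
\end{align}
Both are unchanged if we transpose the diagram and exchange $q$ with $t$. We call this operation \emph{conjugation}.

\subsection{Deleting the first row}

\begin{prop}
\label{prop_sums}
For every partition $\la$,
\begin{align}
\label{eq_sum_A}
\sum_{i,j} q^i A_\la(i,j) &= 1, & \sum_{i,j} t^j A_\la(i,j) &= 1, \\
\label{eq_sum_B}
\sum_{i,j} q^{-i} B_\la(i,j) &= \sum_{(i,j) \in \la} q^{-i} t^j, & \sum_{i,j} t^{-j} B_\la(i,j) &= \sum_{(i,j) \in \la} q^i t^{-j}.
\end{align}
\end{prop}

\begin{proof}
We use induction on $|\la|$, the case $\la = \emptyset$ being trivial. Let $\la \neq \emptyset$ have $w$ columns and $h$ rows, and let $\rho = (\la_2, \la_3, \ldots)$. Deleting the bottom row preserves the arms and legs of the remaining cells. The weight of a corner $(i,j)$ with $j \geq 1$ therefore loses only the factor of the cell $(i,0)$. That cell has arm $w-1-i$, and its leg is $j-1$ for an outer corner and $j$ for an inner corner. Hence
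\begin{align}
\label{eq_row_A}
(1 - q^{w-i} t^j)\, A_\la(i,j) &= (1 - q^{w-i} t^{j-1})\, A_\rho(i,j-1), \\
\label{eq_row_B}
(1 - q^{w-1-i} t^j)\, B_\la(i,j) &= (1 - q^{w-1-i} t^{j+1})\, B_\rho(i,j-1).
\end{align}
These equations hold for all $(i,j) \in \mathbb{Z}^2$. Indeed, the only corners without a partner are the outer corner $(w,0)$ of $\la$, the inner corner $(w-1,0)$ of $\la$ if $\la_2 < w$, and the outer corner $(w,0)$ of $\rho$ if $\la_2 = w$. In each case, the binomial multiplying the weight is zero.

Let $E$ and $F$ be the errors (left side minus right side) in the two equations \eqref{eq_sum_A}. Multiplying \eqref{eq_row_A} by $q^i$, summing, and using the induction hypothesis gives
\[
\sum_{i,j} (q^i - q^w t^j) A_\la(i,j) = \sum_{i,j} (q^i - q^w t^j) A_\rho(i,j) = 1 - q^w.
\]
This says that $E = q^w F$. The same equation for $\la'$ becomes $F = t^h E$ after conjugation. Since $q^w t^h \neq 1$, we get $E = F = 0$.

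Now let $E$ and $F$ be the errors in the two equations \eqref{eq_sum_B}. Multiplying \eqref{eq_row_B} by $t^{-j}$, summing, and using the induction hypothesis gives
\begin{align*}
\sum_{i,j} (t^{-j} - q^{w-1-i}) B_\la(i,j) &= \sum_{i,j} (t^{-j-1} - q^{w-1-i}\, t) B_\rho(i,j) \\
&= \sum_{(i,j) \in \rho} (q^i t^{-j-1} - q^{w-1-i} t^{j+1}) = \sum_{(i,j) \in \la} (q^i t^{-j} - q^{w-1-i} t^j).
\end{align*}
The last step holds because the bottom row of $\la$ contributes $\sum_{i=0}^{w-1} (q^i - q^{w-1-i}) = 0$. Thus $F = q^{w-1} E$, and by conjugation $E = t^{h-1} F$. This forces $E = F = 0$ unless $\la = (1)$, and for $\la = (1)$ both equations \eqref{eq_sum_B} read $1 = 1$.
\end{proof}

\subsection{The probabilities as differences}

\begin{prop}
\label{prop_diff}
Let $\nu = \la + x$ and $\mu = \la - y$, where $x = (i,j)$ and $y = (k,m)$. Then
\[
\fP_\la(\mu \to \nu) = \frac{q^i A_\la(x) - q^i A_\mu(x)}{q^k A_\mu(y)}, \qquad\quad
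\bP_\la(\mu \leftarrow \nu) = \frac{q^{-k} B_\la(y) - q^{-k} B_\nu(y)}{q^{-i} B_\nu(x)}.
\]
\end{prop}

\begin{proof}
Put $\theta = u\eta/t$, so that Definition~\ref{def_probs} reads
\[
\fP_\la(\mu \to \nu) = q^{i-k}\, \theta\, \frac{A_\la(x)}{A_\mu(y)}, \qquad\quad
\bP_\la(\mu \leftarrow \nu) = q^{i-k}\, \theta\, \frac{B_\la(y)}{B_\nu(x)}.
\]
We must therefore show that
\begin{equation}
\label{eq_one_cell}
A_\mu(x) = (1-\theta) A_\la(x), \qquad\quad B_\nu(y) = (1-\theta) B_\la(y).
\end{equation}
Since $(1-u)(t-qu) - (1-q)(1-t)u = (t-u)(1-qu)$, we have
\[
1 - \theta = \frac{(1-u/t)(1-qu)}{(1-u)(1-qu/t)}.
\]
Conjugation acts by $(q,t,u) \mapsto (t,q,1/u)$, which fixes this expression. As $x \notin \la$, we have $j > m$ or $i > k$, so we may assume that $j > m$. Then $i \leq k$, because $y$ is the top cell of its column.

If $i = k$, then $x$ sits directly on $y$. In this case $x$ is not an outer corner of $\mu$, $y$ is not an inner corner of $\nu$, and $u = t$. Both equations \eqref{eq_one_cell} read $0 = 0$.

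If $i < k$, then $x$ is an outer corner of $\mu$ and $y$ is an inner corner of $\nu$. The only factor of \eqref{eq_A} affected by removing $y$, and the only factor of \eqref{eq_B} affected by adding $x$, belongs to the cell $(i,m)$, which is below $x$ and left of $y$. In $\la$, this cell has $q^a t^\ell = u/t$. Removing $y$ shortens its arm by one, and adding $x$ lengthens its leg by one, so
\[
\frac{A_\mu(x)}{A_\la(x)} = \frac{1-u/t}{1-u} \bigg/ \frac{1-qu/t}{1-qu}, \qquad\quad
\frac{B_\nu(y)}{B_\la(y)} = \frac{1-qu}{1-u} \bigg/ \frac{1-qu/t}{1-u/t}.
\]
Both ratios equal $1-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Part (2) is immediate from \eqref{eq_omega} and Definition~\ref{def_probs}. In part (1), the forward sum for $\mu = \la$ is the second equation of \eqref{eq_sum_A}.

Next fix $\mu = \la - y$ with $y = (k,m)$, and sum the first formula of Proposition~\ref{prop_diff} over the outer corners $x$ of $\la$. These include every outer corner of $\mu$ except $y$. So \eqref{eq_sum_A}, applied to $\la$ and to $\mu$, gives
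\[
\sum_{\nu \in \U(\la)} \fP_\la(\mu \to \nu) = \frac{1 - \bigl(1 - q^k A_\mu(y)\bigr)}{q^k A_\mu(y)} = 1.
\]

Finally fix $\nu = \la + x$ with $x = (i,j)$, and sum the second formula over the inner corners $y$ of $\la$. These include every inner corner of $\nu$ except $x$. Write $W_\la$ for the right side of the first equation of \eqref{eq_sum_B}, so that $W_\nu = W_\la + q^{-i} t^j$. Adding the term $\mu = \la$, we get
\[
\sum_{\mu \in \D^*(\la)} \bP_\la(\mu \leftarrow \nu) = \frac{q^{-i} t^j}{q^{-i} B_\nu(x)} + \frac{W_\la - \bigl(W_\nu - q^{-i} B_\nu(x)\bigr)}{q^{-i} B_\nu(x)} = 1. \qedhere
\]
\end{proof}

\begin{ex}
Take $\la = (2)$ and $\mu = (1)$, so that $y = (1,0)$. The weights $q^i A(i,j)$ are as follows.
\[
\begin{array}{c|ccc}
(i,j) & (0,1) & (1,0) & (2,0) \\ \hline
\rule{0pt}{22pt} \mu & \dfrac{1-q}{1-qt} & \dfrac{q(1-t)}{1-qt} & 0 \\[12pt]
\la & \dfrac{1-q^2}{1-q^2t} & 0 & \dfrac{q^2(1-t)}{1-q^2t}
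\end{array}
\]
Each row sums to $1$. In passing from $\mu$ to $\la$, the weight of $y$ is shared between the other two cells in the proportions
\[
\fP_\la(\mu \to (2,1)) = \frac{1-q}{1-q^2t}, \qquad\quad \fP_\la(\mu \to (3)) = \frac{q(1-qt)}{1-q^2t}.
\]
\end{ex}

\begin{rem}
As noted in \cite[Remark 4.5]{AF_abstract}, the probabilities lie in $[0,1]$ if $q,t \in [0,1)$ or $q,t \in (1,\infty)$. Given the theorem, only nonnegativity needs checking. Each probability is a monomial with nonnegative exponents times a product of ratios of binomials $1 - q^r t^s$, where $r,s \geq 0$ are not both zero. When $j > m$ or $\mu = \la$, this is visible in Definition~\ref{def_probs}. When $j \leq m$, we have $i > k$, and it follows from
\[
t^{j-m-1} \eta = q^{2(i-k)-1} t^{m-j}\, \frac{(1-q)(1-t)}{(1 - q^{i-k} t^{m-j})(1 - q^{i-k-1} t^{m-j+1})}.
\]
\end{rem}

\section{From the local rules to $\qrst$}
\label{sec_qrst}

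The deductions in this section are not new. They follow \cite{AF} and use Fomin's growth diagrams \cite{Fomin}.

\subsection{Up and down operators}

Suppose $\la = \mu + y$ and $\rho = \mu + x$ are distinct, and let $\nu = \la \cup \rho$. Then
\begin{equation}
\label{eq_diamond}
\psi_{\rho/\mu}\, \vp_{\la/\mu} = \psi_{\nu/\la}\, \vp_{\nu/\rho}.
\end{equation}
Indeed, the two sides agree factor by factor, except at a cell $c$ which is both left of $x$ and below $y$. If there is such a cell, it contributes $b_\la(c)/b_\rho(c)$ to each side.

Define linear operators on the span of all partitions by
\[
U_{q,t}\, \la = \sum_{\nu \in \U(\la)} \psi_{\nu/\la}\, \nu, \qquad\quad D_{q,t}\, \la = \sum_{\mu \in \D(\la)} \vp_{\la/\mu}\, \mu.
\]

\begin{cor}[{\cite[Theorem 3.3]{AF_abstract}}]
We have $D_{q,t} U_{q,t} - U_{q,t} D_{q,t} = \gamma I$, and \eqref{eq_Cauchy} holds.
\end{cor}

\begin{proof}
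The off-diagonal entries of the commutator vanish by \eqref{eq_diamond}. By \eqref{eq_omega}, its diagonal entry at $\la$ is $\gamma \sum_{\nu \in \U(\la)} \ov{\omega}_\la(\nu) - \gamma \sum_{\mu \in \D(\la)} \omega_\la(\mu)$, which equals $\gamma$ by Theorem~\ref{thm_main}. Consequently $D_{q,t} U_{q,t}^n \emptyset = n \gamma\, U_{q,t}^{n-1} \emptyset$, so $D_{q,t}^n U_{q,t}^n \emptyset = \gamma^n n!\, \emptyset$. This is \eqref{eq_Cauchy}.
\end{proof}

\subsection{Growth diagrams}

A \emph{growth} for $\sigma \in S_n$ is an array of partitions $\Lambda = (\Lambda_{r,s})_{0 \leq r,s \leq n}$, weakly increasing in both indices, with $|\Lambda_{r,s}| = \#\{p \leq s : \sigma_p \leq r\}$. In terms of insertion, $\Lambda_{r,s}$ is the shape occupied by the entries at most $r$ once $\sigma_1, \ldots, \sigma_s$ have been inserted. The chains $\Lambda_{\bullet,n}$ and $\Lambda_{n,\bullet}$ are the insertion tableau $P$ and the recording tableau $Q$. Label the square $(r,s)$ by
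\[
\mu = \Lambda_{r-1,s-1}, \qquad \la = \Lambda_{r-1,s}, \qquad \rho = \Lambda_{r,s-1}, \qquad \nu = \Lambda_{r,s}.
\]
The number $e = |\nu| - |\la| - |\rho| + |\mu|$ is $1$ if $\sigma_s = r$, and $0$ otherwise. If $\la = \rho \neq \nu$, give the square the values $\pi = \fP_\la(\mu \to \nu)$ and $\ov{\pi} = \bP_\la(\mu \leftarrow \nu)$. Give all other squares the values $\pi = \ov{\pi} = 1$. The probabilities $\fP_{\qrst}(\sigma \to P,Q)$ and $\bP_{\qrst}(\sigma \leftarrow P,Q)$ are the sums of $\prod \pi$ and of $\prod \ov{\pi}$ over the growths for $\sigma$ with tableaux $P,Q$.

\begin{cor}[{\cite[\S 4.6]{AF}}]
The expressions $\fP_{\qrst}$ and $\bP_{\qrst}$ form a probabilistic bijection between $S_n$, with constant weight $\gamma^n$, and the pairs $(P,Q)$ in \eqref{eq_Cauchy}, with weight $\psi_P \vp_Q$.
\end{cor}

\begin{proof}
The growths for a given $\sigma$ are built square by square from the two empty sides. The partition $\nu$ is an arbitrary element of $\U(\la)$ if $e = 1$ (which forces $\mu = \la = \rho$) or if $\la = \rho \neq \mu$. Otherwise $\nu = \la \cup \rho$.

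The growths with given $P,Q$ are built in the opposite direction. The partition $\mu$ is an arbitrary element of $\D^*(\la)$ if $\la = \rho \neq \nu$, and otherwise $\mu = \la \cap \rho$. The resulting numbers $e$ lie in $\{0,1\}$ and telescope to $1$ along each row and column, so they do come from a permutation. By Theorem~\ref{thm_main}(1), both $\fP_{\qrst}$ and $\bP_{\qrst}$ therefore sum to $1$.

With the convention $\psi_{\la/\la} = \vp_{\la/\la} = 1$, every square satisfies
\[
\gamma^e\, \psi_{\rho/\mu}\, \vp_{\la/\mu}\, \pi = \ov{\pi}\, \psi_{\nu/\la}\, \vp_{\nu/\rho}.
\]
This is Theorem~\ref{thm_main}(2) if $\la = \rho \neq \nu$, it is \eqref{eq_diamond} if the four partitions are distinct, and it is trivial otherwise. In the product over all squares the interior edges cancel, leaving $\gamma^n \prod \pi = \psi_P \vp_Q \prod \ov{\pi}$. Now sum over the growths for $\sigma$ with tableaux $P,Q$.
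\end{proof}

\section{The specialization $q = t \to 1$}
\label{sec_spec}

In this limit $A_\la(x) = H_\la / H_{\la+x}$, where $H_\la$ is the product of the hook-lengths of $\la$. By \eqref{eq_sum_A}, $A_\la$ is a probability distribution on the outer corners $x$ of $\la$. For $\la = \mu + y$, Proposition~\ref{prop_diff} becomes
\begin{equation}
\label{eq_coupling}
A_\la(x) = A_\mu(x) + A_\mu(y)\, \fP_\la(\mu \to \la + x).
\end{equation}
Bumping thus turns a sample of $A_\mu$ into a sample of $A_\la$, moving it only when it lands on $y$. We close by deducing a result announced in \cite[Proposition 5.2]{AF_abstract}; a more general invariance theorem for the Jack limit is proved in \cite{FS}.

\begin{prop}
Let $\sigma \in S_n$, and let $T$ be a standard Young tableau of shape $\la \vdash n$. In the limit $q = t \to 1$, each of the events $P = T$ and $Q = T$ has probability $1/H_\la = f_\la/n!$.
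\end{prop}

\begin{proof}
Condition on the first $s-1$ insertions, and for $r \geq \sigma_s$ let $X_r$ be the cell $\Lambda_{r,s}/\Lambda_{r,s-1}$. We claim that $X_r$ has distribution $A_{\Lambda_{r,s-1}}$. For $r = \sigma_s$, this is the initial insertion rule. For larger $r$, we have $X_r = X_{r-1}$ unless $X_{r-1}$ is the cell $\Lambda_{r,s-1}/\Lambda_{r-1,s-1}$, in which case $X_r$ is chosen by the bumping rule. The claim follows from \eqref{eq_coupling} by induction on $r$.

Taking $r = n$ and multiplying over $s$, we find that the probability of $Q = T$ telescopes to $1/H_\la$, which is $f_\la/n!$ by the hook-length formula. Exchanging the two indices of a growth preserves $\prod \pi$ and replaces $(\sigma,P,Q)$ by $(\sigma^{-1},Q,P)$, so the same holds for $P$.
\end{proof}

\end{document}
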